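\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}

\DeclareMathOperator{\ehk}{e_{HK}}
\DeclareMathOperator{\eh}{e}
\DeclareMathOperator{\s}{s}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ul}{\underline}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Uniform convergence and sharp continuity of Hilbert--Kunz multiplicity and F-signature}
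\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the rate of convergence of the Hilbert--Kunz function of any local ring of prime characteristic in terms of its Hilbert function alone. We then determine exactly at which sequences of elements Hilbert--Kunz multiplicity is $\m$-adically continuous, and show that at such sequences a perturbation of order $N$ changes it by $O(1/N)$. This rate is optimal, and it also holds for F-signature in Gorenstein rings. No reducedness is assumed. Finally, we show that arbitrarily small perturbations can increase Hilbert--Kunz multiplicity. These results answer three questions of Polstra and Smirnov.
\end{abstract}

\maketitle

\section{Introduction}

How much of a singularity is determined by a truncation of its equations? Let $(R,\m)$ be a Noetherian local ring and let $\ul f=f_1,\dots,f_c$ be elements of $\m$. A \emph{perturbation of order $N$} replaces $\ul f$ by $\ul f+\ul\epsilon=f_1+\epsilon_1,\dots,f_c+\epsilon_c$, with all $\epsilon_i\in\m^N$. Samuel (\cite{Sa}) showed that a perturbation of large order does not change an isolated hypersurface singularity. Non-isolated singularities do change, and one compares their numerical invariants instead. For example, the Hilbert function is preserved when $\ul f$ is a filter-regular sequence, by work of Srinivas and Trivedi (\cite{ST}) and Ma, Quy, and Smirnov (\cite{MQS}).

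Invariants defined by Frobenius are more delicate. Let $(S,\m)$ be a local ring of dimension $d$ and characteristic $p>0$. We write $q$ for a power of $p$ and $\lambda$ for length. The Hilbert--Kunz multiplicity of an $\m$-primary ideal $I$ is
\[
\ehk(I)=\ehk(I,S)=\lim_{q\to\infty}\lambda(S/I^{[q]})/q^d
\]
(\cite{Mo83}), and $\ehk(S)=\ehk(\m)$. When $S$ is F-finite, its F-signature $\s(S)$ is the limiting proportion of free summands in the Frobenius pushforwards of $S$ (\cite{HL,Tu}).

Neither invariant is constant under perturbation. However, Polstra and Smirnov (\cite[Theorem~1.3]{PS}) proved that $\ehk(R/(\ul f))$ is continuous at $\ul f$ when $R$ is F-finite and Cohen--Macaulay, $\ul f$ is part of a system of parameters, and $\widehat R/(\ul f)$ is reduced. They proved the same for F-signature when $R$ is also Gorenstein. The strongest extension for Hilbert--Kunz multiplicity known to us is due to Cox-Steib (\cite[Theorem~A]{CS}). He assumes that $R$ is F-finite, that $\widehat R/(\ul f)$ is equidimensional and generically reduced, and that the Koszul homology $H_1(\ul f;R)$ has smaller dimension than $R/(\ul f)$. De Stefani and Smirnov (\cite{DS}) showed that F-signature is not continuous in general, and proved continuity at strongly F-regular quotients under a $\mathbb Q$-Gorenstein hypothesis.

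The arguments of \cite{PS} and \cite{CS} need a nonzero discriminant. They leave open the non-reduced case (\cite[Question~4.5]{PS}), even for hypersurfaces. Our first theorem settles this case, gives a necessary and sufficient condition for continuity in an arbitrary local ring, and gives the optimal rate.

\begin{Theorem}\label{A}
Let $(R,\m)$ be a local ring of prime characteristic and let $\ul f$ be any sequence in $\m$ with $d=\dim R/(\ul f)\geq1$. The following are equivalent.
\begin{enumerate}
\item For each $\delta>0$, all perturbations of large enough order satisfy $\dim R/(\ul f+\ul\epsilon)=d$ and $|\ehk(R/(\ul f))-\ehk(R/(\ul f+\ul\epsilon))|<\delta$.
\item For each $\m$-primary ideal $J$ there is a constant $C$ such that, for $N\gg0$, all perturbations of order $N$ satisfy $\dim R/(\ul f+\ul\epsilon)=d$ and
\[
|\ehk(J,R/(\ul f))-\ehk(J,R/(\ul f+\ul\epsilon))|\leq C/N.
\]
\item $\dim H_1(\ul f;R)<d$.
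\end{enumerate}
\end{Theorem}

Condition (3) holds for every regular sequence. The clause on dimension is automatic for part of a system of parameters, and if $d=0$ then small perturbations do not change the ideal. Theorem~\ref{Fsig} gives the bound $C/N$ for F-signature at every parameter sequence of an F-finite Gorenstein ring.

Theorem~\ref{A} comes from a uniform convergence statement. Such statements are known on the spectrum of a fixed ring (\cite{Po}) and in families of finite type (\cite{Sm}). Polstra and Smirnov asked whether the rate of convergence is controlled by the associated graded ring (\cite[Question~4.6]{PS}). We show that the Hilbert function $i\mapsto\lambda(\m^i/\m^{i+1})$ suffices, even when the characteristic varies.

\begin{Theorem}[Theorem~\ref{uniform}]\label{B}
For every Hilbert function $H$ there is a constant $C$ with the following property. If $(S,\m)$ is a local ring of any prime characteristic with Hilbert function $H$ and dimension $d$, then for all $\m$-primary ideals $I$ and all $q$
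\[
\left|\ehk(I)-\frac{\lambda(S/I^{[q]})}{q^d}\right|\leq\frac{C\,\lambda(S/I)}{q}.
\]
For Cohen--Macaulay rings, $C$ can be chosen to depend only on the multiplicity $\eh(S)$.
\end{Theorem}

For the maximal ideals of hypersurfaces of multiplicity $r$, the best constant is $\binom r2$ (Proposition~\ref{hyper}).

One might expect the error in Theorem~\ref{A} to have a fixed sign, since a small perturbation should not make a singularity worse. This is \cite[Question~4.7]{PS}, and the answer is negative.

\begin{Theorem}\label{C}
For every odd prime $p$ there are an F-finite local ring $(R,\m)$ of characteristic $p$, a nonzerodivisor $f\in\m$, and elements $\epsilon_m\to0$ such that
\[
\ehk(R/(f+\epsilon_m))>\ehk(R/(f))\qquad\text{for all }m.
\]
The ring $R$ can be chosen to be a domain, or it can be chosen to be Gorenstein.
\end{Theorem}

As in \cite{PT,PS}, we prove convergence by comparing two modules over a Noether normalization $A\subseteq S$. For reduced $S$ they are $S\otimes_AA^{1/q}$ and $S^{1/q}$. The earlier proofs bound the cokernel of the natural map between them by a discriminant, whose order is not controlled by $H$. We do not use that map. We use only that $S$ acts on both modules with the same eigenvalues. Each difference of two eigenvalues is treated as either nilpotent or nearly invertible, and an inclusion--exclusion argument combines the cases. The order of vanishing of the differences plays no role.

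\section{Preliminary Results}

All rings are commutative and Noetherian. In the first three lemmas, $\Lambda$ is an algebra over a local ring $A$, lengths are taken over $A$, and the modules are $\Lambda$-modules of finite length over $A$. For such a module $U$ and $x\in\Lambda$, put
\[
\nu(x,U)=\lambda(U/xU)=\lambda(0:_Ux).
\]

\begin{Lemma}\label{nu}
The number $\nu(x,U)$ does not increase when $U$ is replaced by a subquotient. Moreover, $\nu(xy,U)\leq\nu(x,U)+\nu(y,U)$ and $\nu(x,x^lU)\leq\lambda(U)/(l+1)$.
\end{Lemma}
\begin{proof}
For the first claim, use $U/xU$ for quotients and $0:_Ux$ for submodules. The second holds because $xU/xyU$ is a quotient of $U/yU$. The third holds because the lengths of $x^iU/x^{i+1}U$ do not increase with $i$.
\end{proof}

\begin{Definition}
Two modules, not necessarily of finite length, are \emph{$x$-isomorphic} if there are linear maps between them in both directions whose two composites are multiplication by $x$.
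\end{Definition}

Linear functors preserve this relation. Modules that are $x$-isomorphic are $xy$-isomorphic for every $y$, and an $x$-isomorphism followed by a $y$-isomorphism is an $xy$-isomorphism. The next lemma deals with sums. The submodule in its proof is the limit of a Wong sequence, a device from the theory of matrix pencils (\cite{Wo}).

\begin{Lemma}\label{sum}
If $U$ and $U'$ are $x_i$-isomorphic for $i=1,\dots,n$, and $x=\sum x_i$, then
\[
\lambda(U)\leq\lambda(U')+n\,\nu(x,U).
\]
\end{Lemma}
\begin{proof}
If $n=1$, the kernel of $U\to U'$ lies in $0:_Ux$. For $n>1$ put $y=x_2+\dots+x_n$. Let $W\subseteq U$ be the largest submodule with $x_1W\subseteq yW$, that is, the sum of all such submodules. Define $W'\subseteq U'$ in the same way. Linear maps respect these submodules, so both $W,W'$ and $U/W,U'/W'$ are $x_i$-isomorphic for all $i$.

Since $xW\subseteq yW$, we have $\nu(y,W)\leq\nu(x,W)\leq\nu(x,U)$. By induction,
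\[
\lambda(W)\leq\lambda(W')+(n-1)\nu(x,U).
\]
If $x_1z\in yW$, then $z\in W$ by maximality. Hence multiplication by $x_1$ embeds $0:_{U/W}x_1$ into $W/yW$, and $\nu(x_1,U/W)\leq\nu(x,U)$. The case $n=1$ gives $\lambda(U/W)\leq\lambda(U'/W')+\nu(x,U)$. Now add the two estimates.
\end{proof}

\begin{Lemma}\label{cube}
Let $h,c_1,\dots,c_s\in\Lambda$ and let $l,b,n$ be positive integers. For a module $Z$ and $\sigma\subseteq\{1,\dots,s\}$, put $Z_\sigma=Z/(c_i^l:i\in\sigma)Z$. Let $Z,Z'$ have length at most $L$ and satisfy $\nu(h,Z),\nu(h,Z')\leq E$. Assume that, for every $\sigma$, the element $(h\prod_{i\notin\sigma}c_i)^b$ is a sum of at most $n$ elements $x$ for which $Z_\sigma$ and $Z'_\sigma$ are $x$-isomorphic. Then
\[
|\lambda(Z)-\lambda(Z')|\leq3^snb\Bigl(E+\frac{sL}{l+1}\Bigr).
\]
\end{Lemma}
\begin{proof}
Consider the complex
\[
K_\sigma(Z)=Z_\sigma\otimes\bigotimes_{i\notin\sigma}\bigl(\Lambda\to\Lambda/(c_i^l)\bigr),
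\]
where each factor is in cohomological degrees $0$ and $1$. Its Euler characteristic is $\chi_\sigma(Z)=\sum_{\tau\supseteq\sigma}(-1)^{|\tau|-|\sigma|}\lambda(Z_\tau)$. Therefore $\sum_\sigma\chi_\sigma(Z)=\lambda(Z)$.

Fix $\sigma$, and put $U^j=H^j(K_\sigma(Z))$ and $m_j=\binom{s-|\sigma|}{j}$. The $j$th term of the complex is a quotient of $Z^{m_j}$, so $\nu(h,U^j)\leq m_jE$. For $i\notin\sigma$, let $K$ be the complex obtained by omitting the $i$th factor. Then $K_\sigma(Z)$ is the total complex of the surjection $K\to K/c_i^lK$. Thus $U^j\cong H^j(c_i^lK)$ is a subquotient of $c_i^lK^j$, and Lemma~\ref{nu} gives $\nu(c_i,U^j)\leq m_jL/(l+1)$. It follows that
\[
\nu\Bigl(\bigl(h\textstyle\prod_{i\notin\sigma}c_i\bigr)^b,U^j\Bigr)\leq b\,m_j\bigl(E+sL/(l+1)\bigr).
\]
The same holds for $Z'$. Since $U^j$ is a linear functor of $Z_\sigma$, we can apply Lemma~\ref{sum} to $U^j$ and $H^j(K_\sigma(Z'))$, in both orders. Summing over $j$ gives
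\[
|\chi_\sigma(Z)-\chi_\sigma(Z')|\leq2^{s-|\sigma|}nb\bigl(E+sL/(l+1)\bigr).
\]
Summing over $\sigma$ completes the proof.
\end{proof}

We also need an effective form of generic freeness.

\begin{Definition}
A local ring $(S,\m,k)$ is \emph{dominated} by a standard graded $k$-algebra $G$ if $\Gr_\m(S)$ is a graded quotient of $G$, and $S$ and $G$ have the same dimension and multiplicity.
\end{Definition}

\begin{Lemma}\label{free}
Let $(S,\m,k)$ be a complete equicharacteristic local ring of dimension $d\geq1$ and multiplicity $r$, with $k$ infinite. Assume that $S$ is dominated by an algebra $G$ with Hilbert function $H$. Then there are a power series subring $A=k[[x_1,\dots,x_d]]\subseteq S$ and $0\ne h\in A$ such that the $A$-module $S$ has $n$ generators and is $h$-isomorphic to $A^r$, where $n$ and $\ord h$ are bounded in terms of $H$. If $S$ is Cohen--Macaulay, one can take $n=r$ and $h=1$.
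\end{Lemma}
\begin{proof}
Choose a linear system of parameters $X_1,\dots,X_d$ of $G$, and lift its image to $x_1,\dots,x_d\in\m$. These elements generate a reduction of $\m$, so $S$ is finite of rank $r$ over $A$. It is free if it is Cohen--Macaulay.

The graded Betti numbers of a homogeneous ideal are at most those of the lexicographic ideal with the same Hilbert function (\cite{Pa}), and the latter do not depend on the field (\cite{EK}). Hence the Castelnuovo--Mumford regularity of $G$ is at most some $\rho=\rho(H)$. As a $k[X]$-module, $G$ therefore has homogeneous generators $b_1,\dots,b_n$ of degrees $d_j\leq\rho$, with $n\leq\sum_{i\leq\rho}H(i)$, and its relations are generated in degrees at most $\rho+1$. Since $G$ has rank $r$, after renumbering we can choose relations
\[
\textstyle\sum_ja_{ij}b_j=0\qquad(r<i\leq n)
\]
of degrees $t_i\leq\rho+1$ such that $h_0=\det(a_{ij})_{i,j>r}\neq0$.

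Lift the $b_j$ to $\tilde b_j\in\m^{d_j}$. By completeness, $\m^t=\sum_j\m_A^{t-d_j}\tilde b_j$ for every $t$, where nonpositive powers mean $A$. So the chosen relations lift to $\sum_j\tilde a_{ij}\tilde b_j=0$, with $\tilde a_{ij}-a_{ij}(x)\in\m_A^{t_i-d_j+1}$. The determinant $h=\det(\tilde a_{ij})_{i,j>r}$ has initial form $h_0$, so $\ord h\leq n(\rho+1)$. By Cramer's rule, $hS\subseteq F:=\sum_{j\leq r}A\tilde b_j$. Thus $F$ has rank $r$ and is free. The inclusion $F\subseteq S$ and multiplication by $h$ are the required maps.
\end{proof}

\section{Main Theorems and their applications}

Let $A$ be a domain with fraction field $K$, and let $M$ be a module over $A[y_1,\dots,y_m]$ that is finite of rank $r$ over $A$. The $y_j$ can be triangularized simultaneously on $M\otimes_A\overline K$. Their diagonal entries form a multiset of $r$ points of $\overline K^m$, the \emph{joint eigenvalues} of $M$. The following comparison is the central step of the paper.

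\begin{Proposition}\label{compare}
For positive integers $r,m$ there is a constant $C(r,m)$ with the following property. Let $A$ be a normal local domain of characteristic $p>0$ and let $0\ne h\in A$. Let $M,M'$ be $A[y_1,\dots,y_m]$-modules which, as $A$-modules, are finite and $h$-isomorphic to $A^r$. Assume that they have the same joint eigenvalues. Let $\fa$ be an ideal of $A[y_1^q,\dots,y_m^q]$, and put $Z=M/\fa M$ and $Z'=M'/\fa M'$. If $\lambda(Z),\lambda(Z')\leq L$ and $\nu(h,Z),\nu(h,Z')\leq E$, then
\[
|\lambda(Z)-\lambda(Z')|\leq C(r,m)\,(E+L/q).
\]
\end{Proposition}
\begin{proof}
If $q<r$, the left side is at most $rL/q$. So assume that $l=\lfloor q/r\rfloor\geq1$.

\emph{Step 1: splitting the characteristic polynomials.}
The $A$-torsion of $M$ is killed by $h$, so its image in $Z$ has length at most $E$. The same is true of $M'$. At the cost of an error $E$, we may thus assume that both modules are torsion-free.

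Let $g_j(y_j)$ be the common characteristic polynomial of $y_j$ on $M\otimes K$ and $M'\otimes K$. It has coefficients in $A$, because $A$ is normal, and it kills $M$ and $M'$. By adjoining roots successively, choose a nonzero finite free $A$-algebra $A'$ over which $g_j=\prod_{i=1}^r(y_j-u_{ji})$ for all $j$. Replace $M,M',Z,Z'$ by their tensor products with $A'$. This multiplies all lengths over $A$ by the same number.

Put $\Lambda=A'[y_1^q,\dots,y_m^q]$. Let $c_1,\dots,c_s$ list the $s=m\binom r2$ differences $u_{ji}-u_{ji'}$ with $i<i'$. We verify the hypothesis of Lemma~\ref{cube} with $n=r^{2mr}$ and $b=3r(n+1)$. Fix $\sigma$, and put
\[
c=\prod_{i\notin\sigma}c_i,\qquad\mathfrak c=(c_i^l:i\in\sigma)\subseteq A'.
\]

\emph{Step 2: separating clusters of roots.}
For each $j$, form a graph on the $r$ indexed roots of $g_j$ by joining two roots when their difference is listed in $\sigma$. Call its connected components \emph{clusters}, and factor $g_j=\prod_\Gamma g_\Gamma$ accordingly. Choose a root $u_\Gamma$ in each cluster. We claim that
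\begin{equation}\label{scalar}
y_j^q-u_\Gamma^q\in(g_\Gamma)+\mathfrak cA'[y_j].
\end{equation}
Let $\Gamma$ have $v$ elements. By choosing a spanning tree, we see that all differences of its roots lie in an ideal $\mathfrak d$ generated by $v-1$ of the $c_i$ with $i\in\sigma$. The remainder of $(y_j-u_\Gamma)^q$ on division by $g_\Gamma$ then has coefficients in $\mathfrak d^{q-v+1}$. Since $q-v+1>(v-1)(l-1)$, this ideal lies in $\mathfrak c$. This proves \eqref{scalar}.

Next consider the product of the ideals $(g_\Gamma,g_{\Gamma'})$ over all unordered pairs of distinct clusters of $g_j$. A generator of this product chooses one member of each pair, so it omits at most one cluster and is a multiple of some $g_j/g_\Gamma$. Each ideal $(g_\Gamma,g_{\Gamma'})$ contains the resultant of its two generators. Hence the ideal generated by the $g_j/g_\Gamma$ contains the product of all differences between roots in distinct clusters. None of these differences is listed in $\sigma$. We can therefore choose $e_\Gamma\in(g_j/g_\Gamma)$ such that $\sum_\Gamma e_\Gamma$ is the product of those $c_i$ with $i\notin\sigma$ that come from $g_j$.

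Let $\mathcal K$ be the set of tuples $\kappa=(\Gamma_1,\dots,\Gamma_m)$, with $\Gamma_j$ a cluster of $g_j$. Put $e_\kappa=\prod_je_{\Gamma_j}$ and $u_{\kappa,j}=u_{\Gamma_j}$. As operators on $M$ and on $M'$,
\[
\textstyle\sum_\kappa e_\kappa=c,\qquad e_\kappa e_{\kappa'}=0\quad(\kappa\neq\kappa'),\qquad e_\kappa^2=ce_\kappa.
\]
By \eqref{scalar}, the element $(y_j^q-u_{\kappa,j}^q)e_\kappa$ kills $M/\mathfrak cM$ and $M'/\mathfrak cM'$.

\emph{Step 3: diagonal models.}
Let $\alpha\colon A'^r\to M$ and $\beta\colon M\to A'^r$ be $A'$-linear maps with both composites equal to $h$. Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $A'^r$. For a function $a\colon\{1,\dots,r\}\to\mathcal K$, define
\[
\theta_a\colon A'^r\to M,\quad\varepsilon_i\mapsto e_{a(i)}\alpha(\varepsilon_i),\qquad P_a=\beta\theta_a,\qquad\delta_a=\det P_a.
\]
Multilinearity of the determinant gives $\sum_a\delta_a=(hc)^r$.

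Let $D_a$ be $(A'/\mathfrak c)^r$, with $y_j^q$ acting on $\varepsilon_i$ as $u_{a(i),j}^q$. By Step~2, $\theta_a$ induces a $\Lambda$-linear map $D_a\to M/\mathfrak cM$. The $A'$-linear map $\eta=\adj(P_a)\beta$ satisfies $\eta\theta_a=\delta_a$ and $\beta\theta_a\eta=\delta_a\beta$. Applying $\alpha$ to the second identity gives $h\theta_a\eta=h\delta_a$. Modulo $\mathfrak c$, for every $w\in\Lambda$ we obtain
\[
h\delta_a\,\eta w=h\,\eta w\theta_a\eta=h\,\eta\theta_aw\eta=h\delta_a\,w\eta.
\]
So $h\delta_a\eta$ is $\Lambda$-linear, and $M/\mathfrak cM$ is $h\delta_a^2$-isomorphic to $D_a$.

Define $\delta'_a$ in the same way for $M'$. Write $a\sim a'$ if the two functions differ by a permutation of $\{1,\dots,r\}$. In that case $D_a\cong D_{a'}$, so
\begin{equation}\label{iso}
Z_\sigma\text{ and }Z'_\sigma\text{ are }(h\delta_a\delta'_{a'})^2\text{-isomorphic whenever }a\sim a'.
\end{equation}

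\emph{Step 4: using the eigenvalues.}
Take variables $T_\kappa$, and put $\Phi=\sum_\kappa T_\kappa e_\kappa$ and $\Delta=\det(\beta\Phi\alpha)\in A'[T]$. The ring $A'$ embeds in $A'\otimes_A\overline K$, where we find $\Delta=h^r\prod_z\Phi(z)$, with $z$ running over the joint eigenvalues. Thus $M'$ gives the same polynomial $\Delta$.

By Step~2, $(\beta\Phi\alpha)P_a=hc\,P_a\operatorname{diag}(T_{a(1)},\dots,T_{a(r)})$. Writing $T^a=\prod_iT_{a(i)}$ and taking determinants, we get
\[
\Delta\delta_a=(hc)^rT^a\delta_a,\qquad\Delta\delta'_{a'}=(hc)^rT^{a'}\delta'_{a'}.
\]
Hence $(hc)^r\delta_a\delta'_{a'}(T^a-T^{a'})=0$. So $(hc)^r\delta_a\delta'_{a'}=0$ unless $a\sim a'$, and
\[
(hc)^{3r}=\sum_{a\sim a'}(hc)^r\delta_a\delta'_{a'}.
\]
This sum has at most $n$ terms, so its $(n+1)$st power lies in the ideal generated by their squares. By \eqref{iso}, Lemma~\ref{cube} applies. Since $l+1>q/r$, the total error is at most $E+3^snb(E+srL/q)$.
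\end{proof}

\subsection{Uniform convergence}

Every local ring is dominated by its associated graded ring, so the following result contains Theorem~\ref{B}.

\begin{Theorem}\label{uniform}
Let $(S,\m,k)$ be a local ring of prime characteristic and dimension $d$, dominated by an algebra with Hilbert function $H$. Then
\[
|\ehk(I)-q^{-d}\lambda(S/I^{[q]})|\leq C\,\lambda(S/I)/q
\]
for all $\m$-primary $I$ and all $q$, where $C$ depends only on $H$. If $S$ is Cohen--Macaulay, $C$ depends only on $\eh(S)$.
\end{Theorem}
\begin{proof}
If $d=0$, then $I^{[q]}=0$ for $q\geq\lambda(S)$, and $C=\eh(S)^2$ works. Let $d\geq1$. After a flat extension of the residue field and completion, we may assume that $S$ is complete and $k$ is algebraically closed. Take $A,h,n,r$ from Lemma~\ref{free}, and let $z_1,\dots,z_n$ generate $S$ over $A$.

Put $B=n\lambda(S/I)$. A composition series of $S/I$ yields a filtration of $S/I^{[q]}$ by $\lambda(S/I)$ quotients of $S/\m^{[q]}$, each of which is a quotient of $(A/\m_A^{[q]})^n$. Together with Weierstrass preparation, this gives
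\begin{equation}\label{crude}
\lambda(S/I^{[q]})\leq Bq^d,\qquad\nu(g,S/I^{[q]})\leq B\ord(g)\,q^{d-1}\quad(0\ne g\in A).
\end{equation}

Let $q'$ be another power of $p$, and let $\varphi\colon A\to A$ be the $q'$th power map. Let $M=A\otimes_{\varphi,A}S$, with $y_j$ acting as $1\otimes z_j$. Let $M'=S$, with $y_j$ acting as $z_j^{q'}$. Both are $h^{q'}$-isomorphic to $A^r$. If $Y_j$ is a matrix of $z_j$ on $S\otimes K$, then $y_j$ acts on $M\otimes K$ by the entrywise $q'$th power of $Y_j$, and on $M'\otimes K$ by $Y_j^{q'}$. So the joint eigenvalues of both modules are the $q'$th powers of those of $(Y_1,\dots,Y_n)$.

Write each generator of $I$ as $z=\sum a_jz_j$ with $a_j\in A$, and let $\fa$ be generated by the corresponding polynomials $\sum a_j^{qq'}y_j^q$. Such a polynomial acts as $1\otimes z^q$ on $M$ and as $z^{qq'}$ on $M'$. Hence
\[
Z=A\otimes_{\varphi,A}S/I^{[q]},\qquad Z'=S/I^{[qq']}.
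\]
The flat base change $\varphi$ multiplies lengths by $q'^d$. By \eqref{crude}, Proposition~\ref{compare} applies to the element $h^{q'}$ with $L=Bq^dq'^d$ and $E=B\ord(h)q^{d-1}q'^d$. It gives
\[
\bigl|q'^d\lambda(S/I^{[q]})-\lambda(S/I^{[qq']})\bigr|\leq C(r,n)\,B\,(1+\ord h)\,q^{d-1}q'^d.
\]
Divide by $(qq')^d$ and let $q'\to\infty$.
\end{proof}

\subsection{Continuity of Hilbert--Kunz multiplicity}

We first prove a finite determinacy statement that does not refer to an ambient ring.

\begin{Corollary}\label{determinacy}
Let $(S,\m)$ be a local ring of characteristic $p>0$ and let $a\geq1$. There are constants $C$ and $N_0$ with the following property. Let $(S',\m')$ be a local ring of characteristic $p$ with the same dimension and multiplicity as $S$, and suppose that $S/\m^N\cong S'/\m'^N$ for some $N\geq N_0$. If $I\supseteq\m^a$ and $I'\supseteq\m'^a$ correspond under this isomorphism, then
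\[
|\ehk(I,S)-\ehk(I',S')|\leq C/N.
\]
\end{Corollary}
\begin{proof}
Let $v$ be the embedding dimension of $S$. Take $N_0$ larger than $a+v$ and than the degrees of the defining relations of $\Gr_\m(S)$. Those relations hold in $\Gr_{\m'}(S')$, so $\Gr_\m(S)$ dominates $S'$. Theorem~\ref{uniform} thus holds for $S$ and $S'$ with a common constant $C_0$.

Choose $q$ with $(a+v)q\leq N<p(a+v)q$. Then $\m^N\subseteq I^{[q]}$ and $\m'^N\subseteq I'^{[q]}$, so $S/I^{[q]}\cong S'/I'^{[q]}$. The two Hilbert--Kunz multiplicities therefore differ by at most $2C_0\lambda(S/\m^a)/q$, and $1/q<p(a+v)/N$.
\end{proof}

The constancy of Hilbert--Samuel multiplicity under condition (3) of Theorem~\ref{A} is due to Cox-Steib (\cite[Theorem~A]{CS}). We include a short proof, whose setup is also needed for the converse.

\begin{proof}[Proof of Theorem~\ref{A}]
Put $S=R/(\ul f)$ and $S'=R/(\ul f+\ul\epsilon)$. Choose $x_1,\dots,x_d\in\m$ that form a system of parameters of $S$. We may complete $R$, since the perturbations constructed below are powers of $x_1$ up to sign. Put $A=k[[x_1,\dots,x_d]]$, $T=A[[F_1,\dots,F_c]]$ and $P=(F_1,\dots,F_c)T$.

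Suppose that all $\epsilon_i$ lie in $\m\cdot(\ul f,\ul x)$. Then the sequences $\ul f,\ul x$ and $\ul f+\ul\epsilon,\ul x$ differ by an invertible matrix. The map $F_i\mapsto f_i+\epsilon_i$ makes $R$ a finite $T$-module. Its rank $\rho$ is the Euler characteristic of the Koszul complex of $R$ on $\ul f+\ul\epsilon,\ul x$, so it does not depend on $\ul\epsilon$. Since $\rank_AS'$ is the minimal number of generators of $R_P$ over $T_P$,
\begin{equation}\label{rank}
\rank_AS'\geq\rho.
\end{equation}
Equality holds exactly when $R_P$ is free. For $\ul\epsilon=0$ this means that $H_1(\ul f;R)=\operatorname{Tor}_1^T(T/P,R)$ is $A$-torsion. So (3) is equivalent to $\rank_AS=\rho$.

(3)$\Rightarrow$(2). We may extend the residue field and take $\ul x$ to be a reduction of the maximal ideal of $S$. Then $\rho=\eh(S)$. For a perturbation of order $N$ we have $S/\m^NS=S'/\m^NS'$. So for $N\gg0$, as in the previous proof, $\Gr(S')$ is a quotient of $\Gr(S)$ (compare \cite{ST}). In particular, $\ul x$ is a reduction in $S'$ too. By \eqref{rank}, $\dim S'=d$ and $\eh(S')\geq\eh(S)$. The surjection of graded rings gives the opposite inequality. Now apply Corollary~\ref{determinacy}.

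The implication (2)$\Rightarrow$(1) is clear.

(1)$\Rightarrow$(3). Suppose that $\rank_AS>\rho$, and regard $R$ as a $T$-module through $F_i\mapsto f_i$. Choose $0\neq g\in T$ such that $R_g$ is free over $T_g$. Choose positive integer weights $a_i$ for which a unique monomial of $g$ in the $F_i$ has least weight. Then $g$ has nonzero image under $T\to A[[t]]$, $F_i\mapsto t^{a_i}$. That image is divisible by only finitely many of the primes $t-x_1^N$. Hence
\[
S_N=R/(f_1-x_1^{Na_1},\dots,f_c-x_1^{Na_c})
\]
has rank $\rho$ over $A$ for $N\gg0$. If $\rho=0$, then $\dim S_N<d$ and (1) fails.

Suppose that $\rho>0$. Let $\overline R$ be the quotient of the local ring $R\otimes_TA[[t]]$ by its $A[[t]]$-torsion. It is free of rank $\rho$ at every height one prime of $A[[t]]$. So $\overline R/(t)$ and $\overline R/(t-x_1^N)$ have rank $\rho$ over $A$. They are quotients of $S$ and $S_N$, respectively. By additivity of Hilbert--Kunz multiplicity,
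\[
\ehk(\overline R/(t))<\ehk(S),\qquad\ehk(\overline R/(t-x_1^N))=\ehk(S_N)\quad(N\gg0).
\]
The element $t$ is regular on $\overline R$. By (3)$\Rightarrow$(2), $\ehk(S_N)$ tends to $\ehk(\overline R/(t))$, and (1) fails again.
\end{proof}

\subsection{Continuity of F-signature}

\begin{Theorem}\label{Fsig}
Let $(R,\m)$ be an F-finite local ring and let $\ul f$ be part of a system of parameters.
\begin{enumerate}
\item If $R$ is Gorenstein, there is a constant $C$ such that, for $N\gg0$, all perturbations of order $N$ satisfy $|\s(R/(\ul f))-\s(R/(\ul f+\ul\epsilon))|\leq C/N$.
\item In general, for each $\delta>0$, all perturbations of large enough order satisfy $\s(R/(\ul f+\ul\epsilon))<\s(R/(\ul f))+\delta$.
\item If $R$ is $\mathbb Q$-Gorenstein on the punctured spectrum, then $f\mapsto\s(R/(f))$ is continuous at every nonzerodivisor $f\in\m$.
\end{enumerate}
\end{Theorem}
\begin{proof}
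Keep the notation $S,S',\ul x$ of the previous proof. We may assume that $\dim S\geq1$. For small perturbations, $\dim S'=\dim S$ and $S/(\ul x)=S'/(\ul x)$.

(1) Let $u$ generate the socle of this common quotient. In both $S$ and $S'$ the F-signature equals $\ehk((\ul x))-\ehk((\ul x,u))$; see \cite[Proof of Theorem~11]{HL} or \cite[Theorem~3.8]{PS}. Since $\ul f$ is a regular sequence, the previous proof shows that $\eh(S')=\eh(S)$. Apply Corollary~\ref{determinacy} to both ideals.

(2) We may assume that $\s(S')>0$. Then $S'$ is strongly F-regular (\cite{AL}), hence Cohen--Macaulay. To compare multiplicities, extend the residue field and take $\ul x$ to be a reduction. Since $\Gr(S')$ is a quotient of $\Gr(S)$,
\[
\eh(S)\geq\eh(S')=\lambda(S'/(\ul x))=\lambda(S/(\ul x))\geq\eh(S).
\]
So Corollary~\ref{determinacy} applies to $S'$. By \cite[Theorem~A]{PT}, the F-signature of an F-finite local ring is the infimum of $(\ehk(I)-\ehk(J))/\lambda(J/I)$ over ideals $I\subsetneq J$ of finite colength. Fix a pair in $S$ for which this ratio is less than $\s(S)+\delta/2$. For small perturbations, the ratio of the corresponding pair in $S'$ is less than $\s(S)+\delta$.

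(3) If $\s(R/(f))=0$, use (2). Otherwise $R/(f)$ is strongly F-regular, and continuity in that case is \cite[Theorem~D]{DS}.
\end{proof}

\section{Examples and questions}

\begin{Example}
The rate $1/N$ cannot be improved in Theorem~\ref{A} or Theorem~\ref{Fsig}. The ring $k[[x,y,t]]/(xy+t^N)$ has $\ehk=2-1/N$ and $\s=1/N$, while $k[[x,y,t]]/(xy)$ has $\ehk=2$ and $\s=0$ (see \cite[Examples~4.1 and~4.2]{PS}).
\end{Example}

\begin{Example}
The ring $S_N=k[[x,y]]/(y^2,x^Ny)$ has multiplicity $1$, and $\lambda(S_N/\m^{[q]})=q+N$ for large $q$. So, without the Cohen--Macaulay hypothesis, the constant of Theorem~\ref{B} cannot depend on the multiplicity alone. Comparing $S_N$ with $k[[x,y]]/(y^2)$ also shows that Corollary~\ref{determinacy} needs equal multiplicities.
\end{Example}

\subsection{The best constant for hypersurfaces}

\begin{Proposition}\label{hyper}
Let $(R,\m)$ be a regular local ring of characteristic $p>0$ and dimension $d+1$. Let $f$ have order $r\geq1$, and put $S=R/(f)$. Then
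\[
\frac qr\Bigl(1-\Bigl(1-\frac1q\Bigr)^r\Bigr)\ehk(S)\leq\frac{\lambda(S/\m^{[q]}S)}{q^d}\leq\ehk(S).
\]
In particular, $0\leq\ehk(S)-q^{-d}\lambda(S/\m^{[q]}S)\leq\binom r2/q$.
\end{Proposition}

The lower bound is an equality for $f=x_1\cdots x_r$, so $\binom r2$ is the best constant valid in all dimensions.

\begin{proof}
We may assume that $R=A[[y]]$ with $A=k[[x_1,\dots,x_d]]$, and that $f$ is a Weierstrass polynomial of degree $r$ in $y$. Write $\lambda_q=\lambda(S/\m^{[q]}S)$. Let $a$ be a power of $p$ and put $Q=aq$. Flatness of Frobenius gives $\lambda(R/(f^a,\m^{[Q]}))=a^{d+1}\lambda_q$. This length is at most $a\lambda_Q$, and letting $a\to\infty$ proves the upper bound.

Let $A'$ be the universal splitting algebra of $f$, so that $f=z_1\cdots z_r$ with $z_i=y-u_i$. It is free of rank $r!$ over $A$, and of rank $(r-1)!$ over each $A[u_i]\cong S$. For every $i$,
\[
X:=A'\otimes_AR/\m^{[Q]}=(A'/\m_A^{[Q]}A')[z_i]/(z_i^Q+u_i^Q).
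\]
Using the basis $1,z_i,\dots,z_i^{Q-1}$, we see that $0:_Xz_i^a\subseteq z_i^{Q-a}X$ and $\lambda(X/z_i^aX)=a(r-1)!\,\lambda_Q$.

Put $Y_i=X/(z_1\cdots z_i)^aX$, with $Y_0=0$. There is an exact sequence
\[
(0:_Xz_i^a)\to Y_{i-1}\xrightarrow{z_i^a}Y_i\to X/z_i^aX\to0.
\]
The image of the first map lies in the kernel of $z_i^a$ on $(z_i^a)^{q-1}Y_{i-1}$. By Lemma~\ref{nu}, its length is at most $\lambda(Y_{i-1})/q$. So $\lambda(Y_i)\geq(1-1/q)\lambda(Y_{i-1})+a(r-1)!\,\lambda_Q$, and
\[
r!\,a^{d+1}\lambda_q=\lambda(Y_r)\geq a(r-1)!\,\lambda_Q\,q\bigl(1-(1-1/q)^r\bigr).
\]
Letting $a\to\infty$ proves the lower bound. The last assertion follows from $(1-1/q)^r\leq1-r/q+\binom r2/q^2$ and $\ehk(S)\leq r$.
\end{proof}

\subsection{Perturbations that increase Hilbert--Kunz multiplicity}

To prove Theorem~\ref{C}, we place one cross-ratio $\alpha$ in a ring and another, $\tau$, in an ideal. The Hilbert--Kunz function will detect the coincidences $\alpha=\tau^{p^m}$, and arbitrarily small changes of $\alpha$ can create them.

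Let $k$ be algebraically closed of odd characteristic $p$. Put $O=k[[t]]$, $B=O[x,y]$ and $\n=(x,y)$, and let $B_n$ be the module of forms of degree $n$. For $\alpha,\gamma\in-1+tO$, put
\begin{gather*}
\ell_1=x,\quad\ell_2=y,\quad\ell_3=x-y,\quad\ell_4=x-\alpha y,\\
\xi_1=(-1,-1),\quad\xi_2=(1,\gamma),\quad\xi_3=(1,0),\quad\xi_4=(0,1).
\end{gather*}
Any two of the $\ell_i$ form a basis of $B_1$, and any two of the $\xi_i$ form a basis of $O^2$. Write $b^+=\max(b,0)$. For $\ul a=(a_1,\dots,a_4)$ and a power $Q\geq1$ of $p$, put
\[
\mu(n,\ul a,Q)=\Bigl(\sum_i\min(a_i,Q)-Q-n-1\Bigr)^+.
\]
The ramification argument in the next lemma is in the spirit of Monsky's use of Mason's theorem (\cite{Mo06}).

\begin{Lemma}\label{four}
Let $a_1,\dots,a_4$ be positive integers with maximum $a$, let $n\geq14a/5$, and let $\overline O=O/(t^j)$. Then
\[
\lambda\Bigl(\overline O\otimes_O\Bigl(B_n^{\oplus2}\big/\sum_i\ell_i^{a_i}B_{n-a_i}\xi_i\Bigr)\Bigr)=\sum_Q\mu(n,\ul a,Q)\,\lambda\bigl(\overline O/(\gamma-\alpha^Q)\bigr).
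\]
Moreover, $\mu(n,\ul a,Q)>0$ implies $9a/10<Q<6a/5$.
\end{Lemma}
\begin{proof}
On $\mathbb P^1_{\overline O}$, let $\mathcal E$ be the kernel of the surjection $\bigoplus\mathcal O(-a_i)\to\mathcal O^2$ given by the $\ell_i^{a_i}\xi_i$. It is a rank two bundle with determinant $\mathcal O(-\sum a_i)$, and the module in question is $H^1(\mathcal E(n))$. By Serre duality, its length is that of $H^0(\mathcal E(n'))$, where $n'=\sum a_i-n-2$. The latter consists of the pairs of forms of degree $n'$ with
\[
x^{a_1}\mid P_1,\qquad y^{a_2}\mid P_2,\qquad(x-y)^{a_3}\mid P_1-P_2,\qquad\ell_4^{a_4}\mid P_1-\gamma P_2.
\]

The first three conditions are linear equations over $k$. Consider a nonzero solution over $k$. If $(P_1:P_2)$ is constant, then $n'$ is at least the sum of two of the $a_i$. This gives $n+2\leq2a$, which is impossible. Hence $(P_1,P_2)=W\cdot(F^Q,G^Q)$, where $F,G$ are coprime forms of degree $D\geq1$ that define a separable map. Let $e_1,e_2,e_3$ be the multiplicities of $x,y,x-y$ in $F,G,F-G$, respectively. Then $\deg W\geq\sum_{i\leq3}(a_i-Qe_i)^+$, and so
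\[
n+2\leq a+b-QD,\qquad\text{where }b=\sum_{i\leq3}\min(a_i,Qe_i)\leq3a.
\]
The Riemann--Hurwitz formula gives $\sum e_i\leq2D+1$. If $D\geq2$, then $QD\geq2b/5$ and $n+2\leq14a/5$, which is impossible. If $D=1$ and some $e_i=0$, then $n+2\leq2a$, which is also impossible. So $(F:G)=(x:y)$, and $n+2\leq a+3\min(a,Q)-Q$. This forces $9a/10<Q<6a/5$, which determines $Q$.

If $\mu(n,\ul a,Q)>0$, then a solution with this $Q$ exists. This proves the last assertion, and it proves the formula when there is no nonzero solution. Otherwise, the solutions of the first three conditions over $\overline O$ are the pairs $W\cdot(x^Q,y^Q)$ with $W$ divisible by $\prod_{i\leq3}\ell_i^{(a_i-Q)^+}$. Here
\[
\deg W=n'-Q<a_4-7a/10<\min(a_4,Q).
\]
The fourth condition says that $\ell_4^{a_4}$ divides $W\ell_4^Q+(\alpha^Q-\gamma)Wy^Q$. Compare monomials in $\ell_4$ and $y$. By the bound on $\deg W$, the condition holds exactly when $(\alpha^Q-\gamma)W=0$ and $\ell_4^{(a_4-Q)^+}$ divides $W$. The forms of degree $n'-Q$ divisible by $\prod_{i\leq4}\ell_i^{(a_i-Q)^+}$ form a free module of rank $\mu(n,\ul a,Q)$, and the formula follows.
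\end{proof}

We now choose a ring whose grading enforces the inequality $n\geq14a/5$. Put $I_i=\ell_i^5\n^9$ and
\begin{gather*}
S_\alpha=B[v_i,\,I_iv_i^{-1}:1\leq i\leq4]\subseteq B[v_1^{\pm1},\dots,v_4^{\pm1}],\\
J=(t^2)+\n^{27}S_\alpha+\sum_i(v_i^3)+\sum_i(I_iv_i^{-1})^3S_\alpha.
\end{gather*}
Let $\tau=-1+t$. In the polynomial ring $S_\alpha[Z_1,Z_2]$, put
\[
\fa_\alpha=(J)+\bigl(v_1(Z_1+Z_2),\ v_2(Z_1+\tau Z_2),\ v_3Z_1,\ v_4Z_2\bigr)+(Z_1,Z_2)^2.
\]
This ideal is primary to the homogeneous maximal ideal, which has height $9$.

\begin{Proposition}\label{jump}
If $\alpha=-1+t^{p^m}$ with $m\geq1$, then $\ehk(\fa_\alpha)>\ehk(\fa_{-1})$.
\end{Proposition}
\begin{proof}
Let $\alpha=-1+\epsilon$ with $\epsilon\in t^2O$, and take $\gamma=\tau^q$. Since $S_\alpha[Z_1,Z_2]$ is free of rank $q^2$ over $S_\alpha[Z_1^q,Z_2^q]$, the colength of $\fa_\alpha^{[q]}$ is
\[
q^2\bigl(\lambda(S_\alpha/J^{[q]})+\lambda(N_q)\bigr),\qquad N_q=S_\alpha^{\oplus2}\Big/\Bigl(J^{[q]}S_\alpha^{\oplus2}+\sum_iv_i^qS_\alpha\xi_i\Bigr).
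\]

For $w\in\mathbb Z^4$, put $n_0=9\sum w_i^+$. The ring $S_\alpha$ is the direct sum of the modules $B_n\cdot\prod\ell_i^{5w_i^+}v^{-w}$ with $n\geq n_0$. Fix one summand and identify it with $V=B_n$. Put $\fb=(\n^{27})^{[q]}$. This ideal is invariant under $GL_2(O)$, and $\fb_n=0$ for $n<27q$, while $\fb_n=B_n$ for $n\geq28q$. The relevant ideals meet $V$ as follows. Each intersection is zero when the condition in the last column fails.
\[
\begin{array}{l|l|l}
\text{ideal}&\text{intersection with }V&\text{condition}\\\hline
(v_i^j)&\ell_i^{5u}B_{n-5u},\quad u=(w_i+j)^+-w_i^+&n\geq n_0+14u\\
((I_iv_i^{-1})^3)^{[q]}&\ell_i^{5u}\fb_{n-5u},\quad u=(3q-w_i^+)^+&n\geq n_0+14u\\
\fb S_\alpha&\fb_n&n\geq n_0+27q
\end{array}
\]
The exponents and conditions do not depend on $\alpha$. Let $U_i$ be the intersection for $(v_i^q)$, and let $a_i=5((w_i+q)^+-w_i^+)\leq5q$ be its exponent. Let $J_V=J^{[q]}\cap V$.

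\emph{Claim: if $U$ is a sum of some of the $U_i$, possibly none, then $\lambda(V/(U+J_V))$ does not depend on $\alpha$.}

Two modules $\ell_i^{5u}B_{n-5u}$ with $n\geq14u$ and with different indices $i$ span $V$. Suppose that two nonzero modules from the second row occur, with indices $i\neq j$. If $w_i,w_j\geq q$, then $n-5u\geq36q$ for both. So both have the form just mentioned, and they span $V$. If instead $w_i<q$ or $w_j<q$, then $n\geq n_0+28q$ and the third row gives all of $V$. In the remaining cases, $U+J_V$ is described by $t$, $\fb$, and at most two of the $\ell_i$. An element of $GL_2(O)$ takes those two to $x$ and $y$. This proves the claim.

In particular, $\lambda(S_\alpha/J^{[q]})$ does not depend on $\alpha$. Consider now the summand $V^{\oplus2}/(J_V^{\oplus2}+\sum U_i\xi_i)$ of $N_q$. If at most two $U_i$ are nonzero, or if some $a_i=0$, it is a direct sum of modules covered by the claim. So assume that all $a_i>0$ and that at least three $U_i$ are nonzero.

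If $n\geq15q$, the summand is zero. Indeed, the quotient of $V^{\oplus2}$ by three nonzero $U_i\xi_i$ is isomorphic to the cokernel of the diagonal map $V\to\bigoplus V/U_i$, which is onto by interpolation. If $n<15q$, then $J_V=t^{2q}V$ by the table, since all $w_i>-q$. When exactly three $U_i$ are nonzero, the length is again independent of $\alpha$, because three of the $\ell_i$ can be moved to $x,y,x-y$ up to units. When all four are nonzero, Lemma~\ref{four} gives the length
\[
\sum_Q\mu(n,\ul a,Q)\min\bigl(2q,\ord_t(t^q-\epsilon^Q)\bigr).
\]

The terms with $Q\geq q$ do not depend on $\epsilon$. If $Q<q$ and $\mu>0$, then all $a_i<5q$ and $n<3q$, so $w_i=a_i/5-q$ and $n_0=0$. Consequently
\[
\lambda(N_q)=c_q+\sum_{Q<q}M(Q)\min\bigl(2q,\ord_t(t^q-\epsilon^Q)\bigr),
\]
where $c_q$ does not depend on $\epsilon$, and $M(Q)$ is the sum of $\mu(n,\ul a,Q)$ over $\ul a\in(5\mathbb Z_{>0})^4$ and $n\geq\frac{14}5\max a_i$. As a Riemann sum, $M(Q)/Q^6$ tends to
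\[
\kappa=5^{-4}\int_{a_i>0,\ 5n\geq14\max a_i}\Bigl(\sum_i\min(a_i,1)-1-n\Bigr)^+d\ul a\,dn.
\]
The integrand has bounded support and is positive near $\ul a=(1,1,1,1)$, $n=2.9$. So $0<\kappa<\infty$.

For $\epsilon=0$, every minimum in the formula for $\lambda(N_q)$ equals $q$. For $\epsilon=t^{p^m}$, it equals $q$ when $Q>q/p^m$, equals $2q$ when $Q=q/p^m$, and is nonnegative otherwise. Divide by $q^7$ and let $q\to\infty$. Since $M(Q)/Q^6$ is bounded, we obtain
\[
\ehk(\fa_\alpha)-\ehk(\fa_{-1})\geq\kappa\,p^{-6m}\Bigl(1-\sum_{i\geq1}p^{-6i}\Bigr)>0.\qedhere
\]
\end{proof}

It remains to pass to a maximal ideal. Reductions from modules to ideals, and from ideals to maximal ideals, were used for a similar purpose by Brenner (\cite{Br}).

\begin{proof}[Proof of Theorem~\ref{C}]
Construct $\widetilde S$ like $S_\alpha$, but over $k[[t,z]]$ and with $\alpha=-1+z$. The direct sum decomposition above shows that $\widetilde S/(z-\epsilon)=S_{-1+\epsilon}$. Let $R_1$ be the localization of $\widetilde S[Z_1,Z_2]$ at its homogeneous maximal ideal. Let $\fa\subseteq R_1$ be generated by $z$ and by the expressions that define $\fa_\alpha$, and put $R=k+\fa$.

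The quotient $R_1/R$ is finite-dimensional over $k$. So $R$ is an F-finite local domain with maximal ideal $\fa$, Noetherian by the Eakin--Nagata theorem. For $\epsilon\in t^2O$, the map $R/(z-\epsilon)\to R_1/(z-\epsilon)$ has kernel and cokernel of finite length. Therefore
\[
\ehk(R/(z-\epsilon))=\ehk(\fa_{-1+\epsilon}).
\]
Take $f=z$ and $\epsilon_m=-t^{p^m}\in\fa^{(p^m-1)/2}$. By Proposition~\ref{jump}, this is an example in a domain.

For a Gorenstein example, we first check that $R_1$ is Cohen--Macaulay. Let $X$ be the blowup of $\operatorname{Spec}k[[t,z]][x,y]$ along $\n$, and let
\[
Y=\operatorname{Spec}_X\bigoplus_w\Bigl(\prod_iI_i^{w_i^+}\Bigr)\mathcal O_X\,v^{-w}.
\]
Locally over $X$, the scheme $Y$ is given by four equations $u_iv_i=g_i$, where $g_i$ generates $I_i\mathcal O_X$. So $Y$ is Gorenstein, and $\omega_{Y/X}$ is generated by $\bigwedge_idv_i/v_i$. Thus $\omega_Y$ is the pullback of $\omega_X=\mathcal O_X(-1)$. The summand of weight $w$ is isomorphic to $\mathcal O_X(n_0)$, which is globally generated, so $\pi\colon Y\to\operatorname{Spec}\widetilde S$ is proper. Since $\mathcal O_X(j)$ has no higher cohomology for $j\geq-1$, we have $R\pi_*\mathcal O_Y=\widetilde S$ and $R^i\pi_*\omega_Y=0$ for $i>0$. By Grothendieck duality, $\widetilde S$ is Cohen--Macaulay, and hence so is $R_1$.

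Choose $q$ such that the ring $R_1^q$ of $q$th powers lies in $R$. Write $R=R_1^q[y_1,\dots,y_s]$ with $y_i\in\fa$, and put
\[
T=R_1^q[Y_1,\dots,Y_s]/(Y_1^q-y_1^q,\dots,Y_s^q-y_s^q).
\]
This ring is finite free over $R_1^q\cong R_1$, so it is Cohen--Macaulay. The surjection $T\to R$ has nilpotent kernel, since $q$th powers in $T$ lie in $R_1^q$. Hence the idealization $T'=T\ltimes\omega_T$ is an F-finite Gorenstein local ring with $T'_{\mathrm{red}}=R$. Let $L$ be its length at the minimal prime.

Let $g$ be a nonunit of $T'$ with nonzero image in $R$. Then $g$ is a nonzerodivisor, and at each minimal prime $\mathfrak p$ of $(g)$ we have $\lambda(T'_{\mathfrak p}/(g))=\eh(g,T'_{\mathfrak p})=L\,\lambda(R_{\mathfrak p}/(g))$. The associativity formula gives $\ehk(T'/(g))=L\ehk(R/(g))$. It now suffices to lift $f$ to $T'$, and to lift each $\epsilon_m$ to the corresponding power of the maximal ideal.
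\end{proof}

\subsection{Questions}

The rings of Theorem~\ref{C} are singular, and the construction gives no information about F-signature. We leave open the following case of \cite[Question~4.7]{PS}, together with \cite[Question~4.8]{PS}.

\begin{Question}
Can arbitrarily small perturbations of $f\neq0$ increase $\ehk(R/(f))$ when $R$ is regular? Can they decrease $\s(R/(f))$ when $R$ is Gorenstein and $f$ is a nonzerodivisor?
\end{Question}

For Cohen--Macaulay rings of multiplicity $r$, our proof of Theorem~\ref{B} gives a constant of size $\exp(O(r^3))$. Proposition~\ref{hyper} suggests that much less is needed.

\begin{Question}
For the maximal ideal of a Cohen--Macaulay ring, can the constant in Theorem~\ref{B} be taken to be polynomial in the multiplicity?
\end{Question}

\end{document}
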